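\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{fix}}

\title{Counting minimally $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $k \geq 2$, we find the asymptotic number of minimally $k$-connected graphs and of minimally $k$-edge-connected graphs on $n$ vertices, labelled or unlabelled, with relative error $n^{-1+o(1)}$. Almost every graph in either family belongs to the other. It has about $n/\log n$ vertices of degree greater than $k$, and no two of them are adjacent. The proof shows that minimal connectivity is asymptotically equivalent to a constraint on the degrees, which we analyze with generating functions.
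\end{abstract}

\section{Introduction}

\subsection{Related works}

A graph is \emph{minimally $k$-connected} if it is $k$-connected and loses this property when any edge is deleted. \emph{Minimally $k$-edge-connected} graphs are defined in the same way. For $k=1$ both families consist of the trees, which are counted by Cayley's formula and, in the unlabelled case, by \cite{Ot48}.

For $k \geq 2$, the structure of these graphs has been studied since the work of \cite{Di67} and \cite{Pl68} on minimally $2$-connected graphs, or \emph{minimal blocks}. \cite{Ha69} proved that every minimally $k$-connected graph has a vertex of degree $k$. \cite{Ma71,Ma72,Ma79} showed that such a graph on $n$ vertices has at most $kn-\binom{k+1}{2}$ edges, that its vertices of degree greater than $k$ induce a forest, and that at least $\frac{(k-1)n+2k}{2k-1}$ vertices have degree $k$. The last bound is tight, and \cite{Sc16} determined how it depends on the number of edges.

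Work on their enumeration has concentrated on exact values. Minimal blocks were catalogued by \cite{Ho73} and counted by \cite{Hu89}. \cite{Po00a,Po00b} computed labelled and unlabelled counts for $k=2$, including the edge-connected version, and \cite{CKK21} generated the small minimally $3$-connected graphs. To our knowledge, no asymptotic formula was known for any $k \geq 2$. In this article we obtain one for all $k \geq 2$.

Without the minimality condition, the asymptotics is well understood. \cite{PW03} counted sparse graphs with minimum degree at least $k$, and \cite{PR15} those with degrees in an arbitrary set. Together with a theorem of \cite{Lu92}, the former result gives the number of sparse $k$-connected graphs for $k \geq 3$. The case $k=2$ was settled by \cite{KSW13}. These works determine the typical behavior of a graph with a given number of edges and given degree constraints. Minimal graphs are exceptional in those models, so their enumeration does not follow.

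\subsection{Definitions and notations}

All graphs are simple, and $k \geq 2$ is fixed. A labelled graph on $n$ vertices has vertex set $\{1,\ldots,n\}$, and an unlabelled graph is an isomorphism class. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$. The families of minimally $k$-connected and minimally $k$-edge-connected graphs on $n$ vertices are denoted by $\VV_n$ and $\EE_n$.

Logarithms are natural. We write $\Ot(f)$ for a quantity that is $O(f \log^C n)$ for some constant $C$. Implicit constants may depend on $k$.

\section{Main theorem and applications}

Let $\lambda = \lambda(n)$ be the unique positive solution of
\begin{equation} \label{eq:lambda}
    \lambda (\lambda+k)^k e^{\lambda} = \frac{(kn)^k}{(k-1)!},
\end{equation}
so that $\lambda \sim k \log n$, and define
\[
    A_k(n) =
    \sqrt{\frac{\lambda+k}{\lambda^2+(2k+1)\lambda+k}}\,
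    \left(1+\frac{\lambda}{k}\right)^{n}
    \exp\left( \frac{n\lambda^2}{\lambda+k} + \frac{\lambda^2}{2} - \frac{(k-1)\lambda}{2} \right).
\]

\begin{theorem} \label{th:main}
Fix $k \geq 2$. The number of labelled minimally $k$-connected graphs on $n$ vertices is
\[
    A_k(n) \left(1+\Ot(n^{-1})\right).
\]
The number of unlabelled ones is
\[
    e^{\lambda^2/4}\, \frac{A_2(n)}{n!} \left(1+\Ot(n^{-1})\right) \quad \text{if } k=2,
    \qquad
    \frac{A_k(n)}{n!} \left(1+\Ot(n^{-1})\right) \quad \text{if } k \geq 3.
\]
The same formulas hold for minimally $k$-edge-connected graphs.
\end{theorem}

Since $\frac{\lambda^2}{\lambda+k} = \lambda-k+o(1)$, Equation~\eqref{eq:lambda} gives
\begin{equation} \label{eq:growth}
    A_k(n) = \left( \frac{1+o(1)}{k!} \left( \frac{n}{e \log n} \right)^{k} \right)^{n}.
\end{equation}
Thus the upper bound $(Cn)^{kn}$, which follows from Mader's bound on the number of edges, is too large by a factor $(\log n)^{(k+o(1))n}$.

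For $k=2$, the number of labelled minimal blocks is asymptotic to
\[
    \frac{1}{\sqrt{\lambda}} \left(1+\frac{\lambda}{2}\right)^n
    \exp\left( \frac{n\lambda^2}{\lambda+2} + \frac{\lambda^2-\lambda}{2} \right),
    \qquad \text{where } \lambda(\lambda+2)^2 e^{\lambda} = 4n^2.
\]
The extra factor $e^{\lambda^2/4}$ in the unlabelled count comes from pairs of vertices of degree $2$ with the same neighbours. Because of the logarithms in the error term, convergence is slow, and the existing tables lie outside the asymptotic regime.

The proof also describes a typical graph. Set
\[
    \nu = \frac{kn}{\lambda+k} \sim \frac{n}{\log n},
    \qquad
    \sigma^2 = \frac{\nu}{\lambda+2k+1+k/\lambda} \sim \frac{n}{k \log^2 n}.
\]

\begin{theorem} \label{th:typical}
Let $G$ be a uniformly random labelled or unlabelled graph from $\VV_n$ or from $\EE_n$. With probability $1-\Ot(n^{-1})$,
\begin{itemize}
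\item $G$ belongs to both $\VV_n$ and $\EE_n$,
\item its vertices of degree greater than $k$ are pairwise non-adjacent,
\item each vertex of degree $k$ has at most one neighbour of degree $k$,
\item if $k \geq 3$, it has no nontrivial automorphism.
\end{itemize}
If $G$ has $H$ vertices of degree greater than $k$ and $M$ edges, then both $(H-\nu)/\sigma$ and $(M-k(n-\nu))/(k\sigma)$ converge in law to a standard Gaussian.
\end{theorem}

So the forest in Mader's theorem typically has no edges. The proportion of vertices of degree $k$, which can be as low as $\frac{k-1}{2k-1}$, is typically $1-o(1)$.

\section{Proof of the result}

We first count a family defined by degree constraints, then show that it agrees with $\VV_n$ and $\EE_n$ up to a negligible set. The lemmas are proved in the appendix.

\subsection{Preliminaries}

\subsubsection{Lean graphs}

Call a graph \emph{lean} if the ends of each edge are joined by at most $k$ internally disjoint paths, the edge itself being one of them. Every subgraph of a lean graph is lean, which makes this class suitable for induction. For $k=2$, lean graphs are those in which no cycle has a chord. This class was used to study minimal blocks by \cite{ARTV12}.

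Let $\KK_n$ be the family of lean graphs on $n$ vertices with minimum degree at least $k$. Let $\PP_n$ be the family of graphs on $n$ vertices with minimum degree at least $k$ in which the vertices of degree greater than $k$ are pairwise non-adjacent, and each vertex of degree $k$ has at most one neighbour of degree $k$.

\begin{lemma} \label{th:inclusions}
For $n>k$, the families $\VV_n$, $\EE_n$ and $\PP_n$ are contained in $\KK_n$. Every $k$-connected graph of $\PP_n$ belongs to $\VV_n \cap \EE_n$.
\end{lemma}

\subsubsection{Labelled and unlabelled settings}

We treat the two enumerations together. The \emph{mass} $\mu(G)$ of an isomorphism class $G$ is $1/|\Aut(G)|$ in the labelled setting, and $1$ in the unlabelled setting. The mass of a family is the sum of the masses of its isomorphism classes. It equals the number of labelled graphs divided by $n!$ in the first setting, and the number of unlabelled graphs in the second. We set
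\[
    \tau =
    \begin{cases}
    3/4 & \text{in the unlabelled setting with } k=2,\\
    1/2 & \text{otherwise.}
    \end{cases}
\]
Unless stated otherwise, everything below holds in both settings.

\subsection{Frames}

\subsubsection{Exact and asymptotic enumeration}

A \emph{frame} is a graph with $h$ distinguished and pairwise non-adjacent vertices, the \emph{hubs}, numbered from $1$ to $h$. Each of its $\ell$ other vertices has degree exactly $k$ and at most one neighbour that is not a hub. The degrees of the hubs are unconstrained. Isomorphisms of frames must preserve the number of each hub, and the mass of a frame is defined accordingly.

Removing the hubs leaves components with one or two vertices, which we call \emph{single} and \emph{double pieces}. The \emph{type} of a single piece is its set of $k$ neighbours. The type of a double piece is the unordered pair formed by the two sets of $k-1$ hubs to which its vertices are attached; these sets may be equal. Up to isomorphism, a frame with $h$ hubs is a multiset of types. Deleting pieces from a frame never decreases its mass.

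Let $c(h,\ell)$ be the total mass of the frames with $h$ hubs and $\ell$ other vertices. With $\alpha = \binom{h}{k}$ and $\beta = \binom{h}{k-1}$, the set and multiset constructions \citep{FS09} give
\begin{equation} \label{eq:gf}
    \sum_{\ell \geq 0} c(h,\ell) z^{\ell} =
    \begin{cases}
    \exp(\alpha z + \beta^2 z^2/2) & \text{(labelled)},\\
    (1-z)^{-\alpha} (1-z^2)^{-\beta(\beta+1)/2} & \text{(unlabelled)}.
    \end{cases}
\end{equation}
The \emph{weight} of a frame is its mass divided by $h!$. The total weight of the frames on $n$ vertices is
\[
    Z_n = \sum_{h=0}^{n} \frac{c(h,n-h)}{h!},
\]
which is positive for all $n \geq 0$. A \emph{random frame} is drawn with probability proportional to its weight.

\begin{lemma} \label{th:frames}
We have
\[
    Z_n = e^{(\tau-1/2)\lambda^2}\, \frac{A_k(n)}{n!} \left(1+\Ot(n^{-1})\right).
\]
If $h$ is the number of hubs of a random frame on $n$ vertices, then $(h-\nu)/\sigma$ converges in law to a standard Gaussian.
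\end{lemma}

In particular, by Equation~\eqref{eq:growth},
\begin{equation} \label{eq:Zgrowth}
    Z_n = \left( (\gamma+o(1)) \frac{n^{k-1}}{\log^k n} \right)^{n},
    \qquad \gamma = \frac{e^{1-k}}{k!}.
\end{equation}
We also need to know how much weight is lost when vertices are removed.

\begin{lemma} \label{th:ratio}
There is a constant $C_0$ such that, with $r = C_0 (\log n)^k / n^{k-1}$,
\[
    Z_{n-x} \leq r^x Z_n \qquad \text{for all } n \geq 2 \text{ and } 0 \leq x \leq n.
\]
\end{lemma}

\subsubsection{From frames to graphs}

A frame is \emph{proper} if all its hubs have degree greater than $k$. The graphs underlying the proper frames on $n$ vertices are exactly those of $\PP_n$. To count them, we must discard improper frames and, in the unlabelled setting, control the automorphisms that move hubs.

\begin{lemma} \label{th:proper}
We have $\mu(\PP_n) = Z_n (1+\Ot(n^{-1}))$. Moreover, a random frame can be coupled with a uniformly random graph of $\PP_n$ so that, with probability $1-\Ot(n^{-1})$, the frame is proper and its underlying graph is isomorphic to the random graph.
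\end{lemma}

\subsection{Lean graphs with small separators}

\subsubsection{Defects}

A \emph{defect} of a lean graph on $n$ vertices is one of the following:
\begin{enumerate}
\item[(D1)] a set $X$ with $3 \leq |X| \leq n/2$ and $|N(X)| \leq k$,
\item[(D2)] a set $X$ with $|X| \in \{2,3\}$ and $|N(X)| \leq (k-1)|X|-1$,
\item[(D3)] a vertex of degree less than $k$ with no neighbour of degree exactly $k$.
\end{enumerate}
Let $\GG_n$ be the family of lean graphs on $n$ vertices without defects.

\begin{lemma} \label{th:structure}
Every graph of $\GG_n$ is $k$-connected and belongs to $\PP_n$.
\end{lemma}

It remains to show that defects are rare. A graph with a defect splits into smaller lean graphs, which suggests an induction. The smaller graphs may have vertices of degree less than $k$, so we allow such vertices and penalize them.

Let $d(G)$ be the number of vertices of $G$ of degree less than $k$. Set $\omega_n = (\log n)^{-k-1}$ for $n \geq 3$, and $\omega_n = 1$ for $n \leq 2$. This sequence is non-increasing. The \emph{penalized mass} of a graph $G$ on $n$ vertices is $\mu(G)\, \omega_n^{d(G)}$. Let $T_n$ be the total penalized mass of the lean graphs on $n$ vertices. On $\KK_n$, mass and penalized mass coincide.

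\begin{lemma} \label{th:gluing}
Let $x \geq 1$, $s \geq 1$ and $x+s \leq n$. The lean graphs on $n$ vertices that contain a set $X$ with $|X|=x$ and $|N(X)| \leq s$ have total penalized mass at most
\[
    \omega_n^{-2s}\, n^s (x+s)^s\, T_{x+s}\, T_{n-x}.
\]
\end{lemma}

\subsubsection{Negligible lean graphs}

We will prove that $T_n = O(Z_n)$. If $T$ is replaced by $Z$ in Lemma~\ref{th:gluing}, the relative contribution of the defects (D1) of size $x$ becomes
\[
    \varepsilon(n,x) = \omega_n^{-2k}\, n^k (x+k)^k\, \frac{Z_{x+k} Z_{n-x}}{Z_n}.
\]
As is usual for convolutions of rapidly growing sequences \citep{Be75}, only the extreme terms matter.

\begin{lemma} \label{th:convolution}
For every $K \geq 1$, there are $\eta, \delta > 0$ such that, for large $n$,
\[
    \sum_{3 \leq x \leq \eta n} K^x \varepsilon(n,x) = \Ot(n^{-1}),
    \qquad
    \varepsilon(n,x) \leq e^{-\delta n} \quad \text{for } \eta n < x \leq n/2,
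\]
where the implicit constant may depend on $K$. In particular, $\sum_{3 \leq x \leq n/2} \varepsilon(n,x) = \Ot(n^{-1})$.
\end{lemma}

The three previous lemmas yield a quadratic recursive inequality for $T_n/Z_n$. We first deduce from it an exponential bound, then lower the base of the exponential to $1$.

\begin{lemma} \label{th:negligible}
We have $T_n = O(Z_n)$ and $\mu(\KK_n \setminus \GG_n) = \Ot(n^{-1}) Z_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{th:inclusions} and~\ref{th:structure}, each of the families $\VV_n$, $\EE_n$ and $\PP_n$ contains $\GG_n$ and is contained in $\KK_n$. By Lemma~\ref{th:negligible}, their masses differ by $\Ot(n^{-1}) Z_n$. Lemma~\ref{th:proper} then shows that $\mu(\VV_n)$ and $\mu(\EE_n)$ are both $Z_n(1+\Ot(n^{-1}))$, and Lemma~\ref{th:frames} gives the value of $Z_n$ in each setting.
\end{proof}

The same proof applies to any family closed under isomorphism and lying between $\GG_n$ and $\KK_n$. Examples are the graphs that are edge-minimal with minimum degree at least $k$ and, for $k=2$, the graphs with minimum degree at least $2$ in which no cycle has a chord.

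\section{Random generation}

Frames give a simple sampler in the labelled setting. Draw a pair $(h,j)$ with $h+2j \leq n$, with probability proportional to
\[
    \frac{1}{h!\, j!\, 2^j\, (n-h-2j)!} \binom{h}{k}^{n-h-2j} \binom{h}{k-1}^{2j}.
\]
Choose uniformly a set of $h$ hubs in $\{1,\ldots,n\}$ and $j$ disjoint edges on the other vertices. Join each end of these edges to $k-1$ random hubs, and each remaining non-hub vertex to $k$ random hubs. Start again unless the graph is $k$-connected and all hubs have degree greater than $k$.

Each trial produces a random frame. The output is uniform among the $k$-connected graphs of $\PP_n$, so it always lies in $\VV_n \cap \EE_n$. This family contains $\GG_n$. Hence a trial succeeds with probability $1-\Ot(n^{-1})$, and the output is within total variation distance $\Ot(n^{-1})$ of the uniform distribution on $\VV_n$ and of the uniform distribution on $\EE_n$.

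\section{Further research}

Theorem~\ref{th:typical} shows that almost all minimally $k$-connected graphs have $(k-o(1))n$ edges. Our estimates do not give the number of those with $cn$ edges for a fixed $c$ between $k/2$ and $k$. We expect the hubs to have bounded average degree in that range, so their degree constraint should no longer be negligible. One may also let $k$ grow with $n$.

The directed problem remains open, even for the minimal strong digraphs counted for small orders by \cite{GM12}. Lemma~\ref{th:gluing} has no direct analogue there, because a set with few out-neighbours can have many in-neighbours.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{th:inclusions}]
Let $G$ be in $\VV_n$ or $\EE_n$. Its minimum degree is at least $k$. For each edge $uv$, the graph $G-uv$ is disconnected by the removal of some set of at most $k-1$ vertices, or edges. This set does not disconnect $G$, so it separates $u$ from $v$ in $G-uv$. Hence $G-uv$ has at most $k-1$ internally disjoint paths from $u$ to $v$, and $G$ is lean.

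In a graph of $\PP_n$, every edge has an end of degree $k$. The graph is therefore lean, and deleting any edge creates a vertex of degree $k-1$. If the graph is $k$-connected, it is also $k$-edge-connected, and it is minimal for both properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:frames}]
Let $h_1 = \lceil n/\log^2 n \rceil$.

\medskip\noindent\textbf{Coefficient extraction.}
Assume $h_1 \leq h \leq n$ and $1 \leq \ell \leq n$. Set
\[
    \Lambda = \frac{k\ell}{h} = O(\log^2 n),
    \qquad
    z_0 = \frac{\ell}{\alpha} = \Ot(n^{1-k}).
\]
Write the series~\eqref{eq:gf} as $e^{\alpha z} B(z)$. Then $\log B(z) = \sum_{i \geq 2} p_i z^i$ has nonnegative coefficients, and so has $B(z) = \sum_i B_i z^i$. We have
\[
    c(h,\ell) = \frac{\alpha^{\ell}}{\ell!} \sum_{i \geq 0} B_i z_0^i \prod_{j=0}^{i-1} \left(1-\frac{j}{\ell}\right).
\]
The product lies between $1-i^2/\ell$ and $1$. \cite{PR15} use this inequality in the same way to sum over marked loops and double edges. It gives
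\begin{equation} \label{eq:sandwich}
    1 - \frac{1}{\ell} \sum_i \frac{i^2 B_i z_0^i}{B(z_0)}
    \;\leq\; \frac{\ell!\, c(h,\ell)}{\alpha^{\ell} B(z_0)} \;\leq\; 1.
\end{equation}

Observe that $\beta z_0 = k\ell/(h-k+1) = \Lambda + \Ot(n^{-1})$. In the labelled setting, $p_2 = \beta^2/2$ and the other $p_i$ vanish. In the unlabelled setting, $p_2 = (\alpha+\beta^2+\beta)/2$ and
\[
    \sum_{i \geq 3} i^2 p_i z_0^i = O(\alpha z_0^3 + \beta^2 z_0^4) = \Ot(n^{-1}).
\]
Furthermore, $\beta z_0^2 = \Ot(n^{-1})$. The term $\alpha z_0^2/2 = \ell^2/(2\alpha)$ is $\Lambda^2/4+\Ot(n^{-1})$ if $k=2$, and $\Ot(n^{-1})$ if $k \geq 3$. So in all cases
\[
    \log B(z_0) = \tau \Lambda^2 + \Ot(n^{-1}),
    \qquad
    \sum_i \frac{i^2 B_i z_0^i}{B(z_0)}
    = \Big(\sum_i i p_i z_0^i\Big)^2 + \sum_i i^2 p_i z_0^i = \Ot(1).
\]
By~\eqref{eq:sandwich}, it follows that
\begin{equation} \label{eq:coef}
    c(h,\ell) \leq \frac{\alpha^{\ell}}{\ell!} e^{O(\log^4 n)},
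    \qquad \text{and} \qquad
    c(h,\ell) = \frac{\alpha^{\ell}}{\ell!} e^{\tau\Lambda^2} \left(1+\Ot(n^{-1})\right) \quad \text{if } \ell \geq n/2.
\end{equation}

\medskip\noindent\textbf{Extreme terms.}
From now on, $\ell = n-h$. For $h<h_1$ we have $c(h,\ell) \leq c(h_1,\ell)$. By~\eqref{eq:coef}, these values of $h$ contribute at most $2^n h_1^{kn} e^{O(\log^4 n)}/n!$ to $Z_n$. By~\eqref{eq:growth}, this is $O(e^{-n} A_k(n)/n!)$. The same bound holds for the term $h=n$, which equals $1/n!$.

\medskip\noindent\textbf{Laplace method.}
For real $h$ with $0<h<n$, define
\[
    f(h) = \ell \log \frac{h^k}{k!} - h \log h - \ell \log \ell,
    \qquad
    g(h) = \frac{\exp\left(\tau\Lambda^2 - (k-1)\Lambda/2\right)}{2\pi\sqrt{h\ell}}.
\]
For $h \geq h_1$ we have $\alpha^{\ell} = (h^k/k!)^{\ell} \exp(-(k-1)\Lambda/2+\Ot(n^{-1}))$. Stirling's formula and~\eqref{eq:coef} give
\begin{align}
    c(h,\ell)/h! &\leq e^{n+f(h)+O(\log^4 n)} && \text{for } h_1 \leq h < n, \label{eq:upper}\\
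    c(h,\ell)/h! &= e^{n+f(h)} g(h) \left(1+\Ot(n^{-1})\right) && \text{for } h_1 \leq h \leq n/2. \label{eq:local}
\end{align}
The derivatives of $f$ are
\[
    f'(h) = \Lambda - \log \frac{h^{k+1}}{k!\,\ell},
    \qquad
    f''(h) = -\frac{kn}{h^2} - \frac{k+1}{h} - \frac{1}{\ell} < 0.
\]
At $h=\nu$ we have $\Lambda=\lambda$ and $\ell = \lambda\nu/k$. Equation~\eqref{eq:lambda} then says that $f'(\nu)=0$. Moreover,
\[
    f''(\nu) = -\sigma^{-2},
    \qquad
    f(\nu) = \lambda(n-\nu) - n \log \nu.
\]

Consider the window $|h-\nu| \leq \sigma \log^3 n$. In it, the third and fourth derivatives of $f$ are $\Ot(n^{-2})$ and $\Ot(n^{-3})$, and the first two derivatives of $\log g$ are $\Ot(n^{-1})$ and $\Ot(n^{-2})$. By concavity, $f(h) \leq f(\nu) - \frac{1}{3}\log^6 n$ outside the window, for large $n$. Since $g(\nu) \geq 1/(2\pi n)$, Inequality~\eqref{eq:upper} shows that the terms with $h_1 \leq h<n$ outside the window sum to $O(n^{-1}) e^{n+f(\nu)} g(\nu)$.

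Inside the window, with $u = h-\nu$, Equation~\eqref{eq:local} becomes
\begin{equation} \label{eq:gauss}
    \frac{c(h,\ell)}{h!} = e^{n+f(\nu)} g(\nu)\, e^{-u^2/(2\sigma^2)} \left(1 + b_1 u + b_3 u^3 + \Ot(n^{-1})\right),
\end{equation}
where $b_1 = \Ot(n^{-1})$ and $b_3 = \Ot(n^{-2})$ do not depend on $h$. Let $\varphi(u) = u^i e^{-u^2/(2\sigma^2)}$ with $i \in \{0,1,3\}$. By the Euler--Maclaurin formula, the sum of $\varphi(h-\nu)$ over all integers $h$ differs from $\int \varphi$ by $O(\int |\varphi''|) = O(\sigma^{i-1})$. The tails outside the window are negligible, and the integral vanishes for odd $i$. Therefore
\[
    Z_n = \sqrt{2\pi}\, \sigma\, e^{n+f(\nu)} g(\nu) \left(1+\Ot(n^{-1})\right).
\]
Multiplying by $n!$ and using Stirling's formula, we get
\[
    n!\, Z_n = \sqrt{\frac{n\sigma^2}{\nu(n-\nu)}} \left(\frac{n}{\nu}\right)^n
    e^{\lambda(n-\nu) + \tau\lambda^2 - (k-1)\lambda/2} \left(1+\Ot(n^{-1})\right).
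\]
Substituting the values of $\nu$ and $\sigma$ gives the announced formula. The Gaussian limit follows from~\eqref{eq:gauss}, since the window carries all but $o(Z_n)$ of the weight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:ratio}]
The logarithmic derivative of the series~\eqref{eq:gf} has nonnegative coefficients and constant term $\alpha$. Hence $\ell\, c(h,\ell) \geq \alpha\, c(h,\ell-1)$. By Lemma~\ref{th:frames}, for large $m$, at least half of $Z_{m-1}$ comes from frames with $h \geq m/(2\log m)$ hubs. Thus
\[
    Z_m \geq \frac{1}{2m} \binom{\lceil m/(2\log m) \rceil}{k} Z_{m-1}.
\]
It follows that, for some constant $C$ and all $m \geq 1$,
\[
    Z_{m-1} \leq C\, \frac{\log^k(m+1)}{m^{k-1}}\, Z_m.
\]
We multiply these inequalities for $n-x<m \leq n$, and use $n(n-1)\cdots(n-x+1) \geq (n/e)^x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:proper}]
A given hub occurs in at most $n^{k-1}$ single types and at most $n^{2k-3}$ double types. By the definition of $r$,
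\begin{equation} \label{eq:types}
    r = \Ot(n^{-1}), \qquad n^{k-1} r = \Ot(1), \qquad n^{2k-3} r^2 = \Ot(n^{-1}).
\end{equation}

\medskip\noindent\textbf{Improper frames.}
An improper frame has a hub adjacent to $i$ single and $j$ double pieces, with $i+j \leq k$. Deleting this hub and these pieces leaves a frame on $n-1-i-2j$ vertices, of at least the same mass. The $h$ choices of the hub turn the factor $1/h!$ into $1/(h-1)!$. By Lemma~\ref{th:ratio} and~\eqref{eq:types}, the total weight of the improper frames is at most
\[
    \sum_{i+j \leq k} n^{(k-1)i+(2k-3)j} Z_{n-1-i-2j}
    \leq r Z_n \sum_{i+j \leq k} (n^{k-1} r)^i (n^{2k-3} r^2)^j
    = \Ot(n^{-1}) Z_n.
\]
In the labelled setting, the proper frames with underlying graph $G \in \PP_n$ have total weight exactly $\mu(G)$. This proves the lemma in that setting.

\medskip\noindent\textbf{Symmetries of the hubs.}
In the unlabelled setting, the graphs of $\PP_n$ with $h$ vertices of degree greater than $k$ are the orbits of the symmetric group $S_h$ on the proper frames. Each orbit has total weight at most $1$. By Burnside's lemma, $\mu(\PP_n)$ exceeds the total weight of the proper frames by at most
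\[
    \Sigma = \sum_h \frac{1}{h!} \sum_{\pi \in S_h \setminus \{\mathrm{id}\}} \fix(\pi),
\]
where $\fix(\pi)$ is the number of frames on $n$ vertices fixed by $\pi$. Both claims will follow once we show that $\Sigma = \Ot(n^{-1}) Z_n$.

Suppose that $\pi$ moves exactly $s \geq 2$ hubs. A frame fixed by $\pi$ consists of a frame on the $h-s$ fixed hubs, together with a multiset of $\pi$-orbits of types that involve a moved hub. Let $|O|$ be the total number of vertices in the pieces of such an orbit $O$. These multisets have generating function
\[
    R(z) = \prod_O \left(1-z^{|O|}\right)^{-1}.
\]
An orbit with $|O|=1$ is a $\pi$-invariant set of $k$ hubs that contains a moved hub, and hence also its image. There are at most $s n^{k-2}$ such orbits. The number of other orbits is at most $s(n^{k-1}+n^{2k-3}) \leq 2s n^{2k-3}$. For large $n$ we have $2r \leq 1/2$, so by~\eqref{eq:types},
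\[
    \log R(2r) \leq 2s \left( n^{k-2} (2r) + 2 n^{2k-3} (2r)^2 \right) \leq s \log 2.
\]
Consequently $[z^i] R(z) \leq 2^s (2r)^{-i}$, and
\[
    \fix(\pi) \leq \sum_{i=0}^{n-h} 2^s (2r)^{-i}\, c(h-s, n-h-i).
\]
At most $h!/(h-s)!$ permutations move exactly $s$ hubs. Summing over $h$ and applying Lemma~\ref{th:ratio}, we obtain
\[
    \Sigma \leq \sum_{s \geq 2} \sum_{i=0}^{n-s} 2^s (2r)^{-i} Z_{n-s-i}
    \leq Z_n \sum_{s \geq 2} (2r)^s \sum_{i \geq 0} 2^{-i}
    = O(r^2) Z_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:structure}]
Let $G \in \GG_n$. We check the required properties in turn.

\emph{The minimum degree is at least $k$.} Otherwise, since (D3) is excluded, some vertex $w$ of degree less than $k$ has a neighbour $u$ of degree $k$. Then $|N(\{u,w\})| \leq (k-1)+(k-2) = 2k-3$, which is a defect (D2).

\emph{No vertex of degree $k$ has two neighbours of degree $k$.} These three vertices would form a set $X$ with $|N(X)| \leq (k-1)+(k-2)+(k-1) = 3k-4$, again a defect (D2).

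\emph{The graph is $k$-connected.} Suppose that $G-S$ is disconnected, with $|S| \leq k-1$, and let $X$ be a smallest component. Then $|X| \leq n/2$ and $|N(X)| \leq k-1 \leq 2k-3$. The case $|X|=1$ contradicts the minimum degree, the case $|X|=2$ gives (D2), and the case $|X| \geq 3$ gives (D1).

\emph{No edge joins two vertices of degree greater than $k$.} Suppose that $uv$ is such an edge. Since $G$ is lean, Menger's theorem provides a set $S$ of at most $k-1$ vertices, containing neither $u$ nor $v$, that separates $u$ from $v$ in $G-uv$. Let $X$ be the component of $u$ in $G-uv-S$. Exchanging $u$ and $v$ if necessary, we may assume that $|X| \leq n/2$. In $G$ we have $N(X) \subseteq S \cup \{v\}$, so $|N(X)| \leq k$. The degree of $u$ forces $|X| \geq 2$, and the absence of (D1) forces $|X| \leq 2$. Write $X = \{u,w\}$.

If $k \geq 3$, then $k \leq 2k-3$ and $X$ is a defect (D2). If $k=2$, note that $w$ is not adjacent to $v$. The degrees of $u$ and $w$ then imply that $S$ is a single vertex $s$, that the neighbours of $w$ are $u$ and $s$, and that $u$ is adjacent to $s$. Since $G$ is $2$-connected, $G-u$ contains a path from $v$ to $s$. It avoids $w$, which has degree $1$ in $G-u$. This path extended by $uv$, the path $uws$ and the edge $us$ are three internally disjoint paths between the ends of the edge $us$. So $G$ is not lean, a contradiction.
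\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:gluing}]
Extend $N(X)$ to a set $S$ of exactly $s$ vertices, disjoint from $X$. The graphs $G_1 = G[X \cup S]$ and $G_2 = G-X$ are lean, and every edge of $G$ lies in one of them. A vertex outside $S$ belongs to exactly one of the two graphs, and has the same degree there as in $G$. Hence $d(G) \geq d(G_1)+d(G_2)-2s$. Since $(\omega_m)$ is non-increasing and at most $1$,
\[
    \omega_n^{d(G)} \leq \omega_n^{-2s}\, \omega_{x+s}^{d(G_1)}\, \omega_{n-x}^{d(G_2)}.
\]
In the unlabelled setting, $G$ is determined by $G_1$, $G_2$ and an ordered list of $s$ vertices in each, along which they are glued. There are at most $(x+s)^s n^s$ choices for the two lists.

In the labelled setting, we choose the sets $X$ and $S$, then the labelled graphs $G_1$ and $G_2$. The penalized mass is at most
\[
    \frac{\omega_n^{-2s}}{n!} \binom{n}{x} \binom{n-x}{s} (x+s)!\, T_{x+s}\, (n-x)!\, T_{n-x}
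    \leq \omega_n^{-2s}\, n^s (x+s)^s\, T_{x+s} T_{n-x}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:convolution}]
By~\eqref{eq:Zgrowth}, there is a constant $C$ such that $(x+k)^k Z_{x+k} \leq (C x^{k-1}/\log^k x)^x$ for all $x \geq 3$. Together with Lemma~\ref{th:ratio}, this gives
\[
    K^x \varepsilon(n,x) \leq \omega_n^{-2k} n^k q_x^x,
    \qquad \text{where }
    q_x = C C_0 K \left(\frac{x}{n}\right)^{k-1} \left(\frac{\log n}{\log x}\right)^k.
\]
For $3 \leq x \leq \sqrt{n}$ and large $n$, we have $q_x \leq n^{-1/3}$. Thus
\[
    \sum_{3 \leq x \leq \sqrt{n}} q_x^x
    \leq \sum_{3 \leq x \leq \sqrt{n}} q_x^3\, n^{-(x-3)/3}
    = \Ot(n^{3-3k}) \sum_{x \geq 3} x^{3k} n^{-(x-3)/3}
    = \Ot(n^{3-3k}).
\]
These values of $x$ therefore contribute $\Ot(n^{3-2k})$, which is $\Ot(n^{-1})$ because $k \geq 2$.

Choose $\eta \in (0,1/2)$ with $2^k C C_0 K \eta \leq 1/2$. For $\sqrt{n} < x \leq \eta n$ we have $q_x \leq 1/2$, so these values contribute $\Ot(n^k 2^{-\sqrt{n}})$. This proves the first estimate.

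Uniformly for $\eta n \leq m \leq n$, Equation~\eqref{eq:Zgrowth} gives $Z_m = e^{o(n)} (\gamma m^{k-1}/\log^k n)^m$. Hence, for $\eta n < x \leq n/2$,
\[
    \varepsilon(n,x) = e^{o(n)} \left( \frac{x^x (n-x)^{n-x}}{n^n} \right)^{k-1}
    \leq e^{o(n)}\, 2^{-\eta n},
\]
and we may take $\delta = \eta/2$. The last assertion is the case $K=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:negligible}]
Set $a_n = T_n/Z_n$ and $a_n^* = \max_{m \leq n} a_m$. For $i=1,2,3$, let $D_i$ be the total penalized mass of the lean graphs on $n$ vertices that have a defect (D$i$).

\medskip\noindent\textbf{The recursive inequality.}
Lemma~\ref{th:gluing} with $s=k$ gives
\begin{equation} \label{eq:D1}
    D_1 \leq Z_n \sum_{3 \leq x \leq n/2} \varepsilon(n,x)\, a_{x+k}\, a_{n-x}.
\end{equation}
For $x \in \{2,3\}$ and $s = (k-1)x-1$, the number $T_{x+s}$ is a constant. Lemmas~\ref{th:gluing} and~\ref{th:ratio} give
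\begin{equation} \label{eq:D2}
    D_2 \leq \sum_{x=2}^{3} \Ot\left(n^{(k-1)x-1}\right) r^x\, a_{n-x} Z_n = \Ot(n^{-1})\, a_{n-1}^* Z_n.
\end{equation}
If $w$ is a defect (D3), deleting it creates no new vertex of degree less than $k$, so $d(G-w) = d(G)-1$. There are at most $k n^{k-1}$ choices for the neighbourhood of $w$. In both settings, we obtain
\[
    D_3 \leq \omega_n\, k n^{k-1}\, T_{n-1} \leq \omega_n\, k n^{k-1} r\, a_{n-1} Z_n = O\left(\frac{1}{\log n}\right) a_{n-1}^* Z_n.
\]
By Lemmas~\ref{th:structure} and~\ref{th:proper}, the graphs without defects contribute at most $\mu(\PP_n) \leq 2Z_n$ to $T_n$, for large $n$. Combining these bounds with Lemma~\ref{th:convolution}, we find $n_0 > 2k+2$ such that, for all $n \geq n_0$,
\begin{equation} \label{eq:rec}
    a_n \leq 2 + \frac{a_{n-1}^*}{4} + \sum_{3 \leq x \leq n/2} \varepsilon(n,x)\, a_{x+k}\, a_{n-x}
    \qquad \text{and} \qquad
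    \sum_{3 \leq x \leq n/2} \varepsilon(n,x) \leq \frac{1}{4}.
\end{equation}

\medskip\noindent\textbf{An exponential bound.}
Let $K = \max(4, a_{n_0}^*)$. We prove by induction that $a_n \leq K^{\max(1,n-k)}$. This holds for $n \leq n_0$. For $n>n_0$, the indices $x+k$ and $n-x$ in~\eqref{eq:rec} lie strictly between $k$ and $n$. Hence $a_{x+k}\, a_{n-x} \leq K^x K^{n-x-k} = K^{n-k}$, and
\[
    a_n \leq 2 + \tfrac{1}{4} K^{n-k} + \tfrac{1}{4} K^{n-k} \leq K^{n-k}.
\]

\medskip\noindent\textbf{Lowering the base.}
Take $\eta$ and $\delta$ from Lemma~\ref{th:convolution} for this $K$. Since $a_{x+k} \leq K^x$, the terms with $x \leq \eta n$ in~\eqref{eq:rec} sum to $o(1)\, a_{n-1}^*$. So for large $n$,
\[
    a_n \leq 2 + \frac{a_{n-1}^*}{2} + e^{-\delta n} \sum_{\eta n < x \leq n/2} a_{x+k}\, a_{n-x}.
\]
Suppose that $a_n = O(\rho^n)$ for some $\rho \geq 1$, and set $\rho_1 = \max(1, \rho e^{-\delta/2})$. The last term is then $O(n \rho^n e^{-\delta n}) = O(\rho_1^n)$. Thus there are $C$ and $n_1$ such that $a_n \leq C \rho_1^n + a_{n-1}^*/2$ for $n>n_1$. By induction, $a_n^* \leq \max(a_{n_1}^*, 2C\rho_1^n)$, so $a_n = O(\rho_1^n)$.

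We start from $\rho=K$ and repeat this step. Since $\delta$ is fixed, we reach $\rho=1$ after finitely many steps. Hence $(a_n)$ is bounded, that is, $T_n = O(Z_n)$.

\medskip\noindent\textbf{Conclusion.}
A graph of $\KK_n$ has no defect (D3), and its penalized mass equals its mass. Therefore $\mu(\KK_n \setminus \GG_n) \leq D_1+D_2$. Since $(a_n)$ is bounded, this is $\Ot(n^{-1}) Z_n$ by~\eqref{eq:D1}, \eqref{eq:D2} and Lemma~\ref{th:convolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
The proof of Theorem~\ref{th:main} shows that $G \in \GG_n$ with probability $1-\Ot(n^{-1})$. This gives the first three properties.

For $k \geq 3$, the labelled and unlabelled masses of the family agree up to a factor $1+\Ot(n^{-1})$. Each isomorphism class with a nontrivial automorphism contributes at least $1/2$ to their difference. These classes therefore carry a fraction $\Ot(n^{-1})$ of the mass in both settings.

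By Lemmas~\ref{th:proper} and~\ref{th:negligible}, it suffices to prove the limit laws for a random frame, with $H$ replaced by the number $h$ of hubs. The law of $h$ is given by Lemma~\ref{th:frames}. A frame with $j$ double pieces has $k(n-h)-j$ edges, so it remains to show that $j = o(\sigma)$ with probability tending to $1$.

There are at most $L = n^{2k-2}$ double types. Set $J = \lceil \log^{2k+1} n \rceil$. By deleting $J$ double pieces and applying Lemma~\ref{th:ratio}, we see that the frames with $j \geq J$ have total weight at most
\[
    \binom{L+J-1}{J} Z_{n-2J} \leq \left( \frac{2e L r^2}{J} \right)^{J} Z_n.
\]
This is $o(Z_n)$, because $L r^2 = O(\log^{2k} n)$.
\end{proof}

\end{document}
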